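\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\re}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{\bf Remark}
\renewcommand{\proofname}{{\bf Proof}}

\title{Generic ground states are periodic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
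We give a short, self-contained proof of Contreras' theorem that, for an expanding map, a generic Lipschitz function has a unique maximizing measure and this measure is periodic. The proof needs no entropy, no sub-actions and no Bressaud--Quas approximation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,d)$ is a non-empty compact metric space and $T:X\to X$ is {\it expanding} in the sense of \cite{Con}. That is, $T$ is Lipschitz, and for some $0<\la<1$ and $D\in\Z^+$ each point has a neighborhood $U$ such that $T^{-1}(U)$ is a disjoint union of at most $D$ sets $S_i(U)$, where the maps $S_i:U\to X$ satisfy
$$
T\circ S_i={\rm id}_U,\qquad d(S_iy,S_iz)\le\la\,d(y,z)\quad\forall y,z\in U.
$$
We do not assume that $T$ is transitive or surjective.

Write $\cM(T)$ for the set of $T$-invariant Borel probabilities. A measure in $\cM(T)$ is {\it maximizing} for a continuous function $F$ if it gives the largest value of $\int F\,d\mu$. It is an {\it equilibrium state} for $F$ if it gives the largest value of $h_\mu(T)+\int F\,d\mu$. The limits as $t\to+\infty$ of equilibrium states for $tF$ are called {\it ground states}.

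Contreras, Lopes and Thieullen \cite{CLT} showed that a generic Lipschitz function has only one maximizing measure. Yuan and Hunt \cite{YH} conjectured that generically a periodic orbit is maximizing, and Contreras \cite{Con} proved this for expanding maps. We give a new proof of his result. The space $\Lip(X,\re)$ carries the norm $\|F\|=\|F\|_0+\Lip(F)$, the sum of the supremum norm and the least Lipschitz constant.

\begin{MainThm}[Contreras]\label{A}
Let $T$ be an expanding map of a compact metric space $X$. Then $\Lip(X,\re)$ contains an open and dense set $\cO$ such that each $F\in\cO$ has exactly one maximizing measure, whose support is a periodic orbit.
\end{MainThm}

\begin{MainCor}[Contreras]\label{B}
If $F\in\cO$, then the equilibrium states for $tF$ converge to this periodic measure as $t\to+\infty$.
\end{MainCor}

The proof in \cite{Con} normalizes $F$ by a sub-action and uses Morris' theorem \cite{Mor} that generic maximizing measures have zero entropy. It then shows, by counting a tree of close returns, that the entropy is positive unless a suitable orbit can be closed. Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} found a more direct argument, which also covers hyperbolic systems. Bochi's account of it \cite{Bo} is the simplest earlier proof known to us. That argument has four parts:
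\begin{enumerate}
\item the existence of a Lipschitz sub-action (Ma\~n\'e's lemma);
\item the theorem of Bressaud and Quas \cite{BQ}, proved by an entropy count, that periodic orbits approach any compact invariant set at a super-polynomial rate;
\item a recursion, fed by that rate, which produces an orbit whose points are much farther from each other than from the support of a maximizing measure;
\item an estimate of Birkhoff sums along orbits that approach and leave this periodic orbit.
\end{enumerate}
The Bressaud--Quas theorem is also behind Morris' theorem, and behind the recent proof of prevalence for subshifts of finite type by Hao, Koval and Li \cite{HKL}.

Our proof does not look for an orbit as in (3), and so it has no use for (2). Of (1) it keeps only the elementary fact that normalized Birkhoff sums are bounded above. We take a periodic point $y$, of period $p$, that maximizes
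$$
\frac{F(y)+F(Ty)+\cdots+F(T^{p-1}y)+\de}{p}
$$
for a small $\de>0$. Any orbit segment of length $n$ can be closed up with an arc of this orbit, and the resulting loop cannot do better. Integrating this one inequality takes the place of (4).

The main idea is adapted from the work of Du, Su and Thieullen \cite{DST} on Ma\~n\'e's conjecture for Tonelli Lagrangians and twist maps. They choose a periodic orbit variationally, compare it with all paths of one fixed duration, and average in time, so that the required perturbation is inversely proportional to that duration. Our choice of orbit, with its separation estimate, is a discrete counterpart of their minimization of a supercritical action. What we add is the passage to expanding maps and two shortcuts. Integration against an invariant measure replaces their Lax--Oleinik evolutions and semiconcavity estimates. The error caused by comparing loops of different lengths is absorbed by the separation of the orbit, which replaces their action gap and compactness arguments. No result of \cite{DST} is used.

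The remaining ingredients are older. Perturbing by the distance to a periodic orbit goes back to Yuan and Hunt \cite{YH}; see also Quas and Siefken \cite{QS}. Cutting an orbit in two at a close return appears in \cite{Con} and \cite{HLMXZ}.

Section~\ref{S2} proves three standard facts, the last of which reduces Theorem~\ref{A} to an inequality for invariant measures. Section~\ref{S3} proves that inequality.

\section{Preliminaries}\label{S2}

Let $L\ge1$ be a Lipschitz constant for $T$. By compactness there is $e_0>0$ such that every closed ball $B(x,e_0)$ lies in one of the neighborhoods $U$ above. Hence for each $x\in X$ there is a $\la$-contraction
$$
S_x:B(Tx,e_0)\to X\qquad\text{with}\quad T\circ S_x={\rm id},\quad S_x(Tx)=x.
$$
Put $e_1:=(1-\la)e_0$. Birkhoff sums are written $F_n:=\sum_{i=0}^{n-1}F\circ T^i$, with $F_0=0$.

By a {\it periodic pseudo-orbit} of length $p\ge1$ we mean any sequence $(x_i)_{i\in\Z/p\Z}$ in $X$. Its {\it total jump} is $J:=\sum_i d(Tx_i,x_{i+1})$.

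\begin{Proposition}[Closing Lemma]\label{closing}
If a periodic pseudo-orbit of length $p$ has total jump $J\le e_1$, then there is a point $y=T^py$ with $\sum_{i=0}^{p-1}d(x_i,T^iy)\le J/(1-\la)$. In particular, for $F\in\Lip(X,\re)$,
\begin{equation}\label{close}
\sum_{i=0}^{p-1}F(x_i)\le F_p(y)+\frac{\Lip(F)}{1-\la}\,J.
\end{equation}
\end{Proposition}

\begin{proof}
Give $X^p$ the metric $\sum_i d(z_i,z_i')$, and let $Z$ be the closed ball of radius $r=\la J/(1-\la)$ about $(x_i)$. For $z\in Z$ we have
$$
\sum_i d(z_{i+1},Tx_i)\le r+J=\frac J{1-\la}\le e_0 .
$$
So $\Phi(z)_i:=S_{x_i}(z_{i+1})$ is defined, and $\sum_i d(\Phi(z)_i,x_i)\le\la(r+J)=r$. Thus $\Phi$ is a $\la$-contraction of $Z$ into itself. Its fixed point $(y_i)$ satisfies $Ty_i=y_{i+1}$. Take $y=y_0$.
\end{proof}

Every orbit returns at some time within $e_1$ of one of its earlier points, so periodic points exist. Therefore
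$$
\beta=\beta(F):=\sup\big\{\,F_p(y)/p\;\big|\;p\ge1,\ T^py=y\,\big\}
$$
is a real number.

\begin{Lemma}\label{bounded}
For each $F\in\Lip(X,\re)$ there is $C\ge0$ such that $F_n\le n\beta+C$ for all $n\ge0$. Consequently $\int F\,d\nu\le\beta$ for all $\nu\in\cM(T)$.
\end{Lemma}

\begin{proof}
Subtracting a constant from $F$, we may assume $\beta=0$. Partition $X$ into finitely many cells of diameter at most $e_1$, and let $c=e_0\Lip(F)+\|F\|_0$. It suffices to show that $F_n(x)\le qc$ whenever $x,\dots,T^{n-1}x$ meet at most $q$ cells.

We use induction on $q$. If $q=0$ or $n=0$ there is nothing to prove. Otherwise let $j<n$ be the last time at which $T^jx$ lies in the cell of $x$. If $j\ge1$, then $(x,\dots,T^{j-1}x)$ has total jump at most $e_1$, so $F_j(x)\le e_0\Lip(F)$ by \eqref{close}. This bound also holds if $j=0$. Hence $F_{j+1}(x)\le c$. The remaining points $T^{j+1}x,\dots,T^{n-1}x$ meet at most $q-1$ cells, which completes the induction.

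Finally, $\int F\,d\nu=\frac1n\int F_n\,d\nu\le\beta+C/n$ for every $n\ge1$.
\end{proof}

For a periodic orbit $\Ga$, let $\mu_\Ga$ be the unique invariant probability on $\Ga$. The following perturbation result is a form of the locking property of periodic measures (cf.\ \cite{YH}, \cite{BZ}).

\begin{Proposition}\label{perturb}
Let $F\in\Lip(X,\re)$ and $\e>0$. Let $\Ga$ be a periodic orbit of period $p$, and write $\rho(x):=d(x,\Ga)$. Suppose that
\begin{equation}\label{key}
\int F\,d\nu-\int F\,d\mu_\Ga\le\e\int\rho\,d\nu\qquad\forall\nu\in\cM(T).
\end{equation}
If $\Lip(h)\le\e L^{-p}$, then $\mu_\Ga$ is the only maximizing measure for $G=F-3\e\rho+h$.
\end{Proposition}

\begin{proof}
The function $h_p/p$ equals $\int h\,d\mu_\Ga$ at every point of $\Ga$, and its Lipschitz constant is at most $L^p\Lip(h)\le\e$. So $h_p/p\le\int h\,d\mu_\Ga+\e\rho$ on $X$. Integrating shows that \eqref{key} also holds for $h$. Since $\rho$ vanishes on $\Ga$,
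$$
\int G\,d\nu-\int G\,d\mu_\Ga\le(\e-3\e+\e)\int\rho\,d\nu\qquad\forall\nu\in\cM(T).
$$
The right side is negative unless $\nu(\Ga)=1$, that is, unless $\nu=\mu_\Ga$.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{S3}

The theorem follows from the next statement.

\begin{Proposition}\label{main}
For every $F\in\Lip(X,\re)$ and every $\e>0$, some periodic orbit $\Ga$ satisfies \eqref{key}.
\end{Proposition}

\begin{proof}[\bf Proof of Theorem~\ref{A}]
Let $\cO$ be the interior of the set of Lipschitz functions whose maximizing measure is unique and supported on a periodic orbit. Given $F$ and $\e$, Propositions~\ref{main} and~\ref{perturb} give an orbit $\Ga$ with $F-3\e\,d(\cdot,\Ga)\in\cO$. This function is within $3\e(1+\diam X)$ of $F$. Hence the open set $\cO$ is dense.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{main}]
Take $C$ from Lemma~\ref{bounded} and put
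$$
\ka:=\max\Big\{\frac{\Lip(F)}{1-\la},\ \frac{2C+1}{e_1}\Big\}.
$$
Let $0<\de\le1$; it will be chosen in Step 4, and $\ka$ does not depend on it. For the pairs $(y,p)$ with $p\ge1$ and $T^py=y$, define
$$
V(y,p):=\frac{F_p(y)+\de}{p},\qquad b:=\sup_{(y,p)}V(y,p).
$$
Then $\beta\le b\le\beta+\de$. Call a pair {\it separated} if $d(T^iy,T^jy)>\de/(2\ka)$ whenever $0\le i<j<p$.

\medskip
\noindent{\it Step 1. The supremum $b$ is attained at a separated pair.}

Suppose that $d(T^iy,T^jy)\le\de/(2\ka)$ for some $0\le i<j<p$. Cutting the orbit at these two points gives the periodic pseudo-orbits
$$
(T^iy,\dots,T^{j-1}y)\qquad\text{and}\qquad(T^jy,\dots,T^{p+i-1}y).
$$
Their lengths $p',p''\ge1$ add up to $p$, and each has total jump at most $\de/(2\ka)\le e_1$. By \eqref{close} there are pairs $(y',p')$ and $(y'',p'')$ with $F_p(y)\le F_{p'}(y')+F_{p''}(y'')+\de$. Adding $\de$ to both sides,
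$$
p\,V(y,p)\le p'\,V(y',p')+p''\,V(y'',p'').
$$
So one of the two shorter pairs has value at least $V(y,p)$. By induction on $p$, every pair can be replaced by a separated one without decreasing $V$.

Since $X$ is compact, separated pairs have bounded length, say $p\le N$. The pairs with $p\le N$ form a compact set, so $V$ attains the value $b$ on it. One more replacement makes the maximizing pair separated.

\medskip
Fix such a pair $(y,p)$ and let $\Ga$ be the orbit of $y$. It has exactly $p$ points, and its average is
\begin{equation}\label{a}
a:=\int F\,d\mu_\Ga=b-\frac\de p .
\end{equation}

\medskip
\noindent{\it Step 2. For all $x,z\in X$ and $n,m\ge1$,}
\begin{equation}\label{two}
F_n(x)+F_m(z)\le(n+m)\,b-\de+\ka J,\qquad\text{where }J=d(T^nx,z)+d(T^mz,x).
\end{equation}

The number $J$ is the total jump of $(x,\dots,T^{n-1}x,z,\dots,T^{m-1}z)$. If $J\le e_1$, then \eqref{two} follows from \eqref{close}, because $F_{n+m}\le(n+m)b-\de$ at every fixed point of $T^{n+m}$. If $J>e_1$, then $\ka J-\de\ge2C$, and \eqref{two} follows from Lemma~\ref{bounded} and $\beta\le b$.

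\medskip
\noindent{\it Step 3. Let $\rho=d(\cdot,\Ga)$. For all $1\le n<p$ and $\nu\in\cM(T)$,}
\begin{equation}\label{avg}
\int F\,d\nu-a\le2\ka\Big(\frac1n+\frac{1+L^n}{p}\Big)\int\rho\,d\nu .
\end{equation}

Since $F_p(y)=pa$, the formula $w(T^iy):=F_i(y)-ia$, for $i\ge0$, defines a function on $\Ga$. It satisfies
$$
F_m(z)-ma=w(T^mz)-w(z)\qquad\forall z\in\Ga,\ m\ge0 .
$$
Let $\pi(x)$ be the first point of the list $y,\dots,T^{p-1}y$ at distance $\rho(x)$ from $x$. The map $\pi:X\to\Ga$ is Borel.

Given $x\in X$, apply \eqref{two} with $z=\pi(T^nx)$ and with the $m\in\{1,\dots,p\}$ for which $T^mz=\pi(x)$. Then $J=\rho(T^nx)+\rho(x)$. Subtracting $(n+m)a$ and using \eqref{a}, we obtain
\begin{equation}\label{point}
F_n(x)-na+w(\pi(x))-w(\pi(T^nx))\le\ka\big(\rho(T^nx)+\rho(x)\big)+(n+m-p)\frac\de p .
\end{equation}
We claim that the last term satisfies
\begin{equation}\label{err}
(n+m-p)\frac\de p\le\frac{2\ka n}{p}\big(\rho(T^nx)+L^n\rho(x)\big).
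\end{equation}
If $z=T^n\pi(x)$, then $m=p-n$ and the left side is zero. Otherwise $z$ and $T^n\pi(x)$ are distinct points of $\Ga$, and separation gives
$$
\frac{\de}{2\ka}<d\big(z,T^n\pi(x)\big)\le d(z,T^nx)+d\big(T^nx,T^n\pi(x)\big)\le\rho(T^nx)+L^n\rho(x).
$$
As $n+m-p\le n$, this proves \eqref{err}.

Now insert \eqref{err} into \eqref{point} and integrate with respect to $\nu$. The function $w\circ\pi$ is bounded and Borel, so the two terms containing it cancel by invariance. Dividing by $n$ gives \eqref{avg}.

\medskip
\noindent{\it Step 4. Choice of $n$ and $\de$.}

If some periodic orbit has average $\beta$, then by Lemma~\ref{bounded} it satisfies \eqref{key}, the left side being non-positive. Suppose there is no such orbit. By compactness, for each $k$ the averages over orbits of period at most $k$ stay a positive distance below $\beta$. But $a\ge\beta-\de$ by \eqref{a}. Hence the period $p$ of $\Ga$ tends to infinity as $\de\to0$.

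Fix $n\ge4\ka/\e$. Then take $\de$ so small that $p>n$ and $p\ge4\ka(1+L^n)/\e$. With these choices \eqref{avg} implies \eqref{key}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{B}]
Let $E$ be a finite $r$-dense subset of $X$, with $r\le e_0$. Given $x$, take a point of $E$ within $r$ of $T^nx$ and pull it back by $S_{T^{n-1}x},\dots,S_x$. This shows that $T^{-n}E$ is $(n,r)$-spanning. It has at most $D^n\,\#E$ points, so $h_{\rm top}(T)\le\log D$. By the variational principle \cite[Theorem 8.6]{Wal}, $h_\mu(T)\le\log D$ for all $\mu\in\cM(T)$.

Let $\mu_\Ga$ be the maximizing measure for $F\in\cO$, and let $\mu_t$ be any equilibrium state for $tF$, with $t>0$. Then
$$
\int F\,d\mu_t\ge\int F\,d\mu_\Ga-\frac{\log D}{t}.
$$
So every weak* accumulation point of $\mu_t$ as $t\to+\infty$ is maximizing, and therefore equals $\mu_\Ga$.
\end{proof}

\begin{Remark}
For $0<\alpha<1$, the map $T$ is also expanding for the metric $d^\alpha$. So Theorem~\ref{A} holds in the space of $\alpha$-H\"older functions. Moreover, its proof uses expansion only through Proposition~\ref{closing}, applied to pseudo-orbits made of one or two orbit segments, and the values of the constants there do not matter. The theorem therefore holds for every Lipschitz map of a compact metric space with this closing property.
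\end{Remark}

\end{document}
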